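\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newenvironment{Proof}{\smallskip\noindent{\it Proof}\par\smallskip}{\hfill$\Box$\medskip}

\begin{document}
\title{The Error Exponent of Quantum Search for an Extreme Point in Fixed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact rate at which the error of quantum search for the maximum of
$N$ values decreases when the number $T$ of comparisons is fixed in advance.
The least possible error is $\exp(-(1+o(1))T^2/N)$ for $\sqrt N\ll T\ll N$, and
we also find its exponent for $T=\alpha N$, $0<\alpha<1$. The answer is the same
for randomly ordered values and for the worst case. The algorithm comes from a
general theorem: a decision tree of depth $D$ with two outputs and at most $G$
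wrong guesses on each path can be evaluated with error $\e$ by
$\sqrt{D\ln(1/\e)}+O(\sqrt{DG})$ quantum queries in every run. For an oracle
that returns the values of a random integer function with a single point of
maximum, the least error is $\exp(-\Theta(T^2/N))$ for $\sqrt N\ll T\le N/30$.
\end{abstract}

\section{Introduction and Background}

Grover's algorithm \cite{Gr} solves an equation $f(x)=1$ on a domain of size $N$
with $O(\sqrt N)$ queries. Boyer, Brassard, H\o yer and Tapp \cite{BBHT}
adapted it to an unknown number of solutions. D\"urr and H\o yer \cite{DH} used
this version to find an extreme point of a function $\phi$. They keep a current
point, search for a point with a better value, and move to it. The only access
to $\phi$ that they need is the comparison of two values, and after
$O(\sqrt N)$ comparisons the current point is extreme with probability at least
$1/2$.

Building on the method of \cite{BBBV}, Ozhigov \cite{Oz} showed that this order
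cannot be improved even for random functions. An algorithm with $o(\sqrt N)$
evaluations works only on a vanishing fraction of the functions with a single
point of maximum. His theorem does not give a constant, and it does not say how
fast the error can fall once the time exceeds $\sqrt N$.

More is known for Boolean search. Zalka \cite{Za} proved that Grover's algorithm
is exactly optimal for one solution. For an unknown number of solutions,
Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ} proved that error $\e\ge2^{-N}$
costs $\Theta(\sqrt{N\ln(1/\e)})$ queries. For extreme points, the constant in
the expected time of the D\"urr--H\o yer method was reduced in \cite{AK,Se}.
Furrow \cite{Fu} and Wang and Ying \cite{WY} reached error $\e$ in expected
time $O(\sqrt{N\ln(1/\e)})$.

We consider a time bound that holds in every run, and ask for the exact leading
term. A bound on the expected time does not answer this question. In expected
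time one may find a candidate cheaply, verify it at length, and start again if
it is rejected. With a sharp fixed bound, one such verification uses up the
time, while a wrong candidate is far more likely than $\e$.

We prove three results. The main one (Theorem 2 and its corollary) says that
the least error after $T$ comparisons is
\[
\begin{array}{ll}
\exp\bigl(-(1+o(1))\,T^2/N\bigr) & \mbox{if } T/\sqrt N\to\infty,\ T/N\to0,\\[3pt]
\exp\bigl(-(h(\alpha)+o(1))\,N\bigr) & \mbox{if } T/N\to\alpha\in(0,1),
\end{array}
\]
where $h(\alpha)=(1+\alpha)\ln(1+\alpha)+(1-\alpha)\ln(1-\alpha)$. This holds
both for randomly ordered values and in the worst case. Thus finding an extreme
point has the same error exponent as deciding whether $f(x)=1$ has a solution.
To our knowledge, no algorithm attaining this exponent in fixed time was known.

The algorithm is obtained from Theorem 1, which concerns any decision tree of
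depth $D$ whose answers can be guessed with at most $G$ mistakes. Lin and Lin
\cite{LL} (see also \cite{BT}) evaluated such trees with bounded error in
$O(\sqrt{DG})$ queries. Repetition multiplies this cost by $\ln(1/\e)$. We show
that, for two outputs, it is enough to add $\sqrt{D\ln(1/\e)}$, and that the
coefficient $1$ of this term is optimal.

Theorem 3 returns to the oracle and the random functions of \cite{Oz}. It
extends the lower bound to times above $\sqrt N$ and determines the error
exponent there up to a constant factor. We do not find the constant for that
oracle. All our bounds count queries only; we do not bound the number of other
gates.

The lower bounds use the polynomial method \cite{BBCMW}. Lemma 6 is the bound
of \cite{BCWZ} with the constant made sharp by discrete Chebyshev polynomials,
which are a known tool in such questions \cite{Wi}. The new part of Theorem 2
is the algorithm. The idea that operator norm bounds turn polynomials into
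algorithms is due to Arunachalam, Bri\"et and Palazuelos \cite{ABP}. The closest
work is that of Gao and Ji \cite{GJ}. They implement polynomial isometries of
degree $d$ in noncommuting reflections with $2d$ queries. They also approximate
an ordered product of projectors by a polynomial in the number of failed
projections, using Hahn polynomials. We use both ideas, with three changes. We
treat a branching tree in place of one product. We approximate the outcome
probabilities in place of the amplitudes, which avoids losing a factor $2$ in
the exponent. Finally, a parity argument reduces $2d$ queries to $d+1$.

We use the standard query model. An oracle holds finitely many bits $z_q$, among
them a dummy bit $z_0=0$. A query is the transform
$|q,w\rangle\mapsto(-1)^{z_q}|q,w\rangle$. It is equivalent, query for query,
to adding $z_q$ to an answer qubit. For a function $\phi$ on $\{1,\ldots,N\}$,
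a {\it comparison} is a query to the bits $z_{ab}$ that equal $1$ exactly when
$\phi(a)>\phi(b)$. An algorithm has {\it time} $T$ if it makes at most $T$
queries in every run. Random choices and intermediate measurements are allowed,
since they can be deferred without increasing the time.

\section{Polynomials in Oracles and the Computations They Define}

This section collects the tools. The first two lemmas turn polynomials into
algorithms, and the next three concern polynomials in one variable.

Assign to each bit $z_q$ a symbol $Z_q$, subject only to the relations
$Z_q^*=Z_q$ and $Z_q^2=1$. The symbols do not commute. A {\it word} is a product
of symbols with no two equal neighbours. A {\it polynomial} is a complex linear
combination of words, and its degree is the greatest length of a word in it.

We write $E\ge0$ if $E=E^*$ and $E$ becomes positive semidefinite whenever
Hermitian unitary matrices of a common size are substituted for the $Z_q$. We
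write $\|E\|$ for the supremum of the operator norms over these substitutions.
The scalar substitution $Z_q=(-1)^{z_q}$ gives a number $E(z)$.

The following lemma is a case of the Fej\'er--Riesz theorem of \cite{JKLM}. We
include the short separation proof, which goes back to Helton and McCullough
\cite{He,Mc}.

\begin{Lemma}
If $E\ge0$ has degree at most $2d$, where $d\ge1$, then $E$ is a finite sum of
terms $v^*v$ with $\deg v\le d$.
\end{Lemma}

\begin{Proof}
Let ${\cal A}_d$ be the space of polynomials of degree at most $d$, and let
${\cal K}$ be the cone of the sums in question. Its elements are
$\sum M_{ab}\,a^*b$, where $a,b$ run over the words of length at most $d$ and
$M$ is positive semidefinite. The coefficient of the empty word is the trace of
$M$, so ${\cal K}$ is closed.

Suppose $E\notin{\cal K}$. Then some linear functional $\lambda$ on
${\cal A}_{2d}$, real on Hermitian elements, is nonnegative on ${\cal K}$ and
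negative at $E$. Add to $\lambda$ a small positive multiple of the coefficient
of the empty word. Then $\lambda(E)<0$ still holds, and
$\langle u,v\rangle=\lambda(u^*v)$ is an inner product on ${\cal A}_d$.

Left multiplication by $Z_q$ is an isometric involution of the subspace
${\cal A}_{d-1}+Z_q{\cal A}_{d-1}$. Extend it by the identity on the orthogonal
complement, and call the resulting Hermitian unitary $R_q$. Under the
substitution $Z_q=R_q$, a word $a$ of length at most $d$ sends the vector $1$ to
the vector $a$. Every word of length at most $2d$ has the form $a^*b$ with such
$a,b$. Hence $\langle1,E(R)1\rangle=\lambda(E)<0$, contrary to $E\ge0$.
\end{Proof}

\begin{Lemma}
Let $Y$ be finite, and let $E_y\ge0$, $y\in Y$, be polynomials of degree at most
$2d$ with $\sum_yE_y=1$, where $d\ge1$. Then some algorithm of time $d+1$
outputs $y$ with probability $E_y(z)$ for every oracle $z$.
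\end{Lemma}

\begin{Proof}
Let $\sigma$ be the automorphism that changes the sign of every $Z_q$, including
$Z_0$. Put $P=(1+Z_0)/2$, so that $\sigma(P)=1-P$, and define
\[
E'_y=PE_yP+\sigma(PE_yP).
\]
Then $\sum_yE'_y=1$. Since $z_0=0$, we also have $E'_y(z)=E_y(z)$.

By Lemma 1, $PE_yP$ is a sum of terms $u^*u$ with $\deg u\le d+1$. Split
$u=u_++u_-$ into its words of even and odd length. Then
\[
u^*u+\sigma(u^*u)=2u_+^*u_++2u_-^*u_- .
\]
One of $u_+,u_-$ has parity opposite to that of $d+1$, and so has degree at most
$d$. Multiply it on the left by $Z_0$, which does not change the right side.
Collect all the resulting polynomials $\sqrt2\,u_\pm$ in a column $\psi$, with
its coordinates grouped according to $y$. The squared norm of group $y$ in
$\psi(z)$ is $E_y(z)$, so it remains to prepare $\psi(z)$.

The column has the following property for $m=d+1$: it satisfies $\psi^*\psi=1$,
and all its words have length at most $m$ and congruent to $m$ modulo $2$. We
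show by induction that every such column can be prepared with $m$ queries. For
$m=0$ it is a constant unit vector.

Let $m\ge1$, and write $\psi=\sum_w\psi_ww$ with constant vectors $\psi_w$.
Suppose that $w,w'$ have length $m$ and different first letters. The word
$w^*w'$ has length $2m$ and arises in $\psi^*\psi$ from this pair only. Thus
$\langle\psi_w,\psi_{w'}\rangle=0$. We can therefore choose mutually orthogonal
projectors $\Pi_q$ with sum $I$, such that $\Pi_q\psi_w=\psi_w$ whenever $w$ has
length $m$ and begins with $Z_q$.

Put $U=\sum_q\Pi_qZ_q$; then $U^*=U$ and $U^2=1$. Multiplication by $U$ shortens
the words of length $m$. All other words of $\psi$ have length at most $m-2$.
So $U\psi$ has the stated property for $m-1$, and $\psi=U(U\psi)$. Finally,
$U(z)=\sum_q(-1)^{z_q}\Pi_q$ costs one query: write the index $q$ of the
subspace in an extra register, query it, and erase it.
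\end{Proof}

For integers $n\ge1$ and $0\le j\le n$ put
\[
\rho_n(j)=\frac{(n+j)!\,(n-j)!}{(n!)^2}=\prod_{i=1}^j\frac{n+i}{n+1-i}.
\]
For $0<\e\le1$ let $\tau_n(\e)$ be the least $j$ with $\rho_n(j)\ge1/\e$, or $n$
if there is no such $j$. This will be the leading term of our bounds.

\begin{Lemma}
{\rm(a)} For $\ell\ge0$ we have
$\tau_n(\e e^{-\ell})\le\tau_n(\e)+\sqrt{(n+1)\ell}+1$. Also
$\tau_n(\e)\le\sqrt{n\ln(1/\e)}+2$.

{\rm(b)} $\rho_{2n}(2j)\ge\rho_n(j)^2$.

{\rm(c)} As $n\to\infty$, we have $\ln\rho_n(j)=(1+o(1))j^2/n$ if $j/n\to0$,
and $\ln\rho_n(j)=(h(\alpha)+o(1))n$ if $j/n\to\alpha\in(0,1)$.
\end{Lemma}

\begin{Proof}
The $i$-th factor of $\rho_n(j)$ is $(1+u)/(1-u)$ with $u=(2i-1)/(2n+1)$. Its
logarithm is at least $2u$. Hence $\rho_n(j+a)\ge\rho_n(j)e^{a^2/(n+1)}$ for
$j+a\le n$, which gives the first part of (a). The second part follows from the
first and $\tau_n(1)=0$ when $\ln(1/\e)\le n$, and from $\tau_n\le n$ otherwise.

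For (b), multiply the factors $2i-1$ and $2i$ of $\rho_{2n}(2j)$ and divide by
the square of the $i$-th factor of $\rho_n(j)$. The result is
$(a-1)(b+1)/(ab)$ with $a=2n+2i$ and $b=2n+1-2i$. It is at least $1$ because
$a\ge b+1$.

Part (c) follows from $\ln\frac{1+u}{1-u}=2u(1+O(u^2))$ in the first case and
from Stirling's formula in the second.
\end{Proof}

\begin{Lemma}
Let $1\le j\le n$. Among real polynomials $p$ of degree less than $j$ with
$p(0)=1$, the minimum of $\sum_{k=1}^np(k)^2$ is $1/(\rho_n(j)-1)$.
\end{Lemma}

\begin{Proof}
Let $\Delta$ denote the forward difference. The discrete Chebyshev polynomials
$g_i(x)=i!\,\Delta^i\bigl[\binom xi\binom{x-n}i\bigr]$, $0\le i<n$, have degree
$i$ and are orthogonal on $\{0,\ldots,n-1\}$, with
\[
\|g_i\|^2=\frac{(n+i)!}{(2i+1)(n-i-1)!}
\]
(see \cite[\S2.8]{Sz}). Since $\binom xi$ vanishes at $0,\ldots,i-1$, the
definition gives $|g_i(-1)|=(n+i)!/n!$. Therefore
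\[
\frac{g_i(-1)^2}{\|g_i\|^2}=\frac{(2i+1)(n+i)!\,(n-i-1)!}{(n!)^2}
=\rho_n(i+1)-\rho_n(i).
\]
The sum over $i<j$ is $\rho_n(j)-1$. Expand $p(x+1)$ in the $g_i$ and apply the
Cauchy--Schwarz inequality, with its case of equality, at $x=-1$.
\end{Proof}

\begin{Lemma}
For integers $n,G\ge1$ there is a polynomial $f$ of degree less than
$\sqrt{n/G}$ such that $f(0)=1$ and $0\le f(k)\le\min(1,G/k)$ for $0<k\le n$.
\end{Lemma}

\begin{Proof}
Put $m=\lceil\sqrt{n/G}\,\rceil$ and define
$f(n\sin^2\theta)=(\sin m\theta/(m\sin\theta))^2$. This is a polynomial of
degree $m-1$. Its value at $k\in(0,n]$ is at most $1$ and at most $n/(m^2k)$.
\end{Proof}

\section{Evaluation of Decision Trees with Small Error}

Consider a binary decision tree whose inner nodes query bits of the oracle and
whose leaves carry labels from a finite set $Y$. At each inner node, one of the
two outgoing edges is declared the guessed answer. The other is a
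{\it wrong guess}.

\begin{Theorem}
Suppose that every path from the root to a leaf has at most $D$ edges and at
most $G$ wrong guesses, where $1\le G\le D$. For each $0<\e<1$ there is a
quantum algorithm which, for every oracle, outputs the answer of the tree with
probability at least $1-\e$, and whose time is at most
\[
\tau_D\bigl(\e e^{-3G}/|Y|\bigr)+2\sqrt{DG}+1
\ \le\ \tau_D(\e)+O\Bigl(\sqrt{D(G+\ln|Y|)}\Bigr).
\]
\end{Theorem}

\begin{Proof}
The displayed inequality is Lemma 3(a). Put $j=\tau_D(\e e^{-3G}/|Y|)$. If
$j=D$, we run the tree classically. So assume $j<D$. Then $j\ge1$,
$\rho_D(j)>2$, and
\begin{equation}\label{eta}
\eta:=e^{3G}/\rho_D(j)\le\e/|Y| .
\end{equation}

{\it A deformation of the tree.} For an inner node $v$ that queries $z_q$, let
$P_v=(1\pm Z_q)/2$, with the sign chosen so that $P_v(z)=1$ exactly when the
guess at $v$ is wrong. Let $v'$ be the guessed child and $v''$ the other child.
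For a complex parameter $\zeta$ put $A_v=1-(1-\zeta)P_v$.

Define $F^y_v(\zeta)$ at a leaf to be $1$ if its label is $y$, and $0$
otherwise. At an inner node put
\begin{equation}\label{rec}
F^y_v(\zeta)=A_vF^y_{v'}(\zeta)A_v+(1-\zeta^2)\,P_vF^y_{v''}(\zeta)P_v .
\end{equation}
At the root we obtain a polynomial in $\zeta$,
\[
F^y(\zeta)=\sum_{k=0}^{2D}F^y_k\,\zeta^k .
\]
Its coefficients are Hermitian, since $F^y(\zeta)$ is Hermitian for real
$\zeta$. Let $g(v)$ be the greatest number of wrong guesses on a path from $v$
to a leaf. Thus $g(v')\le g(v)$ and $g(v'')\le g(v)-1$. We prove four properties
by induction from the leaves.

(i) {\it We have $F^y_0\ge0$, and $F^y_0(z)$ is $1$ if the tree answers $y$ on
$z$, and $0$ otherwise.} This is (\ref{rec}) at $\zeta=0$, where $A_v=1-P_v$.

(ii) {\it For all $\zeta$, $\sum_yF^y(\zeta)=1$.} Indeed,
$A_v^2+(1-\zeta^2)P_v=1$.

(iii) {\it In the expansion of $F^y_v$ in powers of $s=1-\zeta$, the coefficient
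of $s^i$ has degree at most $i+g(v)$.} In the first term of (\ref{rec}), each
new factor $P_v$ comes with a factor $s$. The second term has two new factors
$P_v$ and a factor $1-\zeta^2=s(2-s)$, and $g$ drops by at least one.

(iv) {\it For $|\zeta|=r<1$, $\|F^y_v(\zeta)\|\le(2/(1-r^2))^{g(v)}$.} Put
$B_v=\sqrt{1-r^2}\,P_v$ and write (\ref{rec}) as
\[
F^y_v=\begin{pmatrix}A_v&B_v\end{pmatrix}
\begin{pmatrix}F^y_{v'}&0\\[2pt]0&\frac{1-\zeta^2}{1-r^2}F^y_{v''}\end{pmatrix}
\begin{pmatrix}A_v\\B_v\end{pmatrix}.
\]
The row and the column have norm $1$, because
$A_vA_v^*+B_v^2=A_v^*A_v+B_v^2=1$. Since $|1-\zeta^2|\le2$, the middle factor
satisfies the required bound.

Apply Cauchy's estimate to (iv) with $r^2=k/(k+2G)$. Here
$r^{-k}=(1+2G/k)^{k/2}\le e^G$, and we get
\begin{equation}\label{coef}
\|F^y_k\|\le e^G(2+k/G)^G\qquad(k\ge1).
\end{equation}

{\it Lowering the degree.} Take $n=2D$. Let $p_1$ be the minimizer in Lemma 4
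among polynomials of degree less than $2j$, and let $f$ be given by Lemma 5.
Put
\[
p=p_1f^{G+1},\qquad H_y=\sum_{k=0}^{2D}p(k)F^y_k .
\]
Then $p(0)=1$, so (ii) gives $\sum_yH_y=1$.

The linear map $\zeta^k\mapsto p(k)$ sends $(1-\zeta)^i$ to
$\sum_k(-1)^k\binom ikp(k)$, which is zero for $i>\deg p$. By (iii),
\begin{equation}\label{deg}
\deg H_y\le\deg p+G\le 2j-1+2\sqrt{2DG}+G .
\end{equation}

Next, $(2+k/G)f(k)\le3$ for $1\le k\le2D$, and $\sum_{k=1}^{2D}f(k)^2\le2G$. By
(\ref{coef}), the Cauchy--Schwarz inequality and Lemma 4,
\[
\|H_y-F^y_0\|\le(3e)^G\sum_{k=1}^{2D}|p_1(k)|f(k)
\le\frac{(3e)^G\sqrt{2G}}{\sqrt{\rho_{2D}(2j)-1}} .
\]
Lemma 3(b) gives $\rho_{2D}(2j)-1\ge\rho_D(j)^2/2$. Since
$2\sqrt G\,(3e)^G\le e^{3G}$ for all integers $G\ge1$, we conclude that
\begin{equation}\label{close}
\|H_y-F^y_0\|\le\eta .
\end{equation}

{\it The algorithm.} Put $E_y=(H_y+\eta)/(1+|Y|\eta)$. These polynomials sum to
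$1$, and $E_y\ge0$ by (i) and (\ref{close}). By (\ref{deg}), their degrees are
at most $2d$ for an integer
\[
d\le j+\sqrt{2DG}+G/2\le j+2\sqrt{DG}.
\]
Lemma 2 gives an algorithm of time $d+1$. If the tree answers $y$ on $z$, then
$H_y(z)\ge1-\eta$. By (\ref{eta}), the algorithm outputs $y$ with probability
$E_y(z)\ge1/(1+|Y|\eta)\ge1-\e$.
\end{Proof}

The term $\tau_D(\e)$ cannot be reduced by more than $O(\sqrt D)$. The tree that
looks for a $1$ among $D$ bits has $G=1$ and $|Y|=2$, and for it we have the
following bound.

\begin{Lemma}
Let $\e\le e^{-2}$. An algorithm that decides whether $x\in\{0,1\}^n$ is zero,
with error at most $\e$ on every $x$, has time
$T\ge\tau_n(\e)-2\sqrt{n+1}-2$.
\end{Lemma}

\begin{Proof}
Let $\chi_x$ be the final state, and let $\Pi$ project onto the answer ``zero''.
The amplitudes of $\chi_x$ are polynomials in $x$ of degree at most $T$
\cite{BBCMW}. So is
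\[
b(x)={\rm Re}\,\langle\Pi\chi_0,\Pi\chi_x\rangle/\|\Pi\chi_0\|^2 .
\]
We have $b(0)=1$, and $b(x)^2\le\e/(1-\e)$ for $x\ne0$. The average of $b$ over
the strings of weight $k$ is a polynomial in $k$ of degree at most $T$.
Multiply it by the polynomial of Lemma 5 with $G=1$. The product $p$ has degree
less than $j=T+\lceil\sqrt n\,\rceil$, satisfies $p(0)=1$, and
\[
\sum_{k=1}^np(k)^2\le\frac{\pi^2}6\cdot\frac\e{1-\e}\le2\e .
\]
If $j\le n$, Lemma 4 gives $\rho_n(j)\ge1/(2\e)$. Hence $j\ge\tau_n(2\e)$, and
this also holds if $j>n$. Apply Lemma 3(a) with $\ell=\ln2$.
\end{Proof}

\section{The Exact Exponent of the Search for an Extreme Point}

Let $Q(N,\e)$ be the least time, counted in comparisons, in which a point of
maximum of every function on $\{1,\ldots,N\}$ can be found with error at most
$\e$.

We may assume that the values are distinct. To break ties, prefer the larger
argument. For $a<b$, the point $a$ is then better than $b$ exactly when
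$z_{ab}=1$, so a comparison still costs one query.

The same number $Q(N,\e)$ results if we ask only for average error $\e$ on
distinct values in uniformly random order, for example on independent samples
from a continuous distribution. Indeed, a random permutation of the arguments
turns an algorithm for this average case into one for the worst case. In
particular, an algorithm that has error at most $\e$ outside a fraction $\delta$
of the orderings needs time at least $Q(N,\e+\delta)$.

\begin{Theorem}
There is an absolute constant $c$ such that, for all $N\ge2$ and all $\e$ with
$L=\ln(1/\e)\ge2$,
\[
\tau_{N-1}(\e)-2\sqrt N-2\ \le\ Q(N,\e)\ \le\
\tau_{N-1}(\e)+c\sqrt{\frac{NL}{\ln L}} .
\]
In particular, $Q(N,\e)=(1+o(1))\sqrt{N\ln(1/\e)}$ if $\e\to0$ and
$\ln(1/\e)=o(N)$.
\end{Theorem}

\begin{Proof}
{\it The lower bound.} Given $x\in\{0,1\}^{N-1}$, put $\phi(N)=N$. For $a<N$ put
$\phi(a)=a$ if $x_a=0$, and $\phi(a)=2N-a$ if $x_a=1$. These values are
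distinct. For $a<b$ we have $\phi(a)>\phi(b)$ exactly when $x_a=1$, so a
comparison is one query to $x$. The point of maximum is $N$ exactly when $x=0$.
The bound follows from Lemma 6.

{\it The upper bound.} Run the algorithm of \cite{DH}
$\lceil\log_2(4/\e)\rceil$ times and keep the best answer. This finds the
maximum of a list of $m$ points with error at most $\e/4$ in time $O(L\sqrt m)$.
Call this the {\it simple method}. It proves the bound when $L$ is below any
fixed constant, so assume that $L$ is large. Put
\[
K=\lceil L^3\rceil,\qquad G=\lceil2L/\ln L\rceil,\qquad
B=\min(N,\lceil L^2\rceil).
\]
If $G\ge N-1$, the classical $N-1\le\sqrt{NG}$ comparisons suffice. Otherwise
divide the domain into $B$ nonempty blocks of size at most $\lceil N/B\rceil$
and proceed in three steps.

{\it Step 1. Find a point $a_0$ with fewer than $K$ points above it.} If
$N\le K$, take any point. Otherwise draw $m=\lceil2NL/K\rceil\le3N/L^2$
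independent uniform points and apply the simple method to them. This takes time
$O(\sqrt N)$. The sample misses the $K$ best points with probability at most
$e^{-2L}\le\e/4$. So the step fails with probability at most $\e/2$.

{\it Step 2. Find the block containing the maximum.} Put the other $N-1$ points
in uniformly random order, and consider the following decision tree. It starts
with $a_0$ as the leader and compares each point in turn with the leader. It
always guesses that the leader wins. After a wrong guess, the new point becomes
the leader. The tree stops at the end of the list or at the $G$-th wrong guess,
and outputs the block of the leader. Its depth is at most $N-1$, and every path
has at most $G$ wrong guesses.

Suppose that $r<K$ points lie above $a_0$. In a scan that is never stopped, the
wrong guesses are the successive records among these $r$ points. Relative ranks
in a random order are independent. So the events that the $i$-th of these points
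is a record are independent and have probabilities $1/i$. The probability of at
least $G$ records is therefore at most
\[
\frac{(1+\ln K)^G}{G!}\le\Bigl(\frac{e(1+\ln K)}G\Bigr)^G
\le L^{-2G/3}\le e^{-4L/3}\le\frac\e8
\]
for large $L$. Outside this event the tree outputs the correct block.

Evaluate the tree by Theorem 1 with error $\e/8$. Whatever $a_0$ and the order
are, Theorem 1 and Lemma 3(a) bound the time by
\[
\tau_{N-1}(\e)+O\Bigl(\sqrt{N(G+\ln B)}\Bigr)
=\tau_{N-1}(\e)+O\Bigl(\sqrt{NL/\ln L}\Bigr).
\]

{\it Step 3. Find the maximum in this block.} If $B=N$, the block is a single
point. Otherwise it has at most $2N/L^2$ points, and the simple method takes
time $O(\sqrt N)$.

The total error is at most $\e/2+\e/8+\e/8+\e/4=\e$, and each time bound holds
in every run. The last assertion of the theorem follows from Lemma 3(c).
\end{Proof}

\begin{Corollary}
Let $\e(N,T)$ be the least error of a search for the maximum in time $T$, in the
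worst case or for randomly ordered values. As $N\to\infty$,
\[
\ln\frac1{\e(N,T)}=
\begin{cases}
(1+o(1))\,T^2/N & \mbox{if } T/\sqrt N\to\infty \mbox{ and } T/N\to0,\\
(h(\alpha)+o(1))\,N & \mbox{if } T/N\to\alpha\in(0,1).
\end{cases}
\]
\end{Corollary}

\begin{Proof}
Fix a small $\delta>0$. Put $L_\pm=(1\pm\delta)T^2/N$ in the first case and
$L_\pm=(h(\alpha)\pm\delta)N$ in the second. The function $h$ is continuous and
strictly increasing. By Lemma 3(c), there is $\delta'>0$ such that for large $N$
\[
\tau_{N-1}(e^{-L_-})\le(1-\delta')T,\qquad
\tau_{N-1}(e^{-L_+})\ge(1+\delta')T .
\]
Both remainders in Theorem 2 are $o(T)$. Hence
$Q(N,e^{-L_-})\le T<Q(N,e^{-L_+})$.
\end{Proof}

\section{Random Functions with a Single Extreme Point}

We now take the setting of \cite{Oz}. Let $N=2^n$, and let ${\cal C}$ be the set
of functions $\phi:\{0,1\}^n\to\{0,1\}^n$ with a single point of maximum, values
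being read as integers. An {\it evaluation} is the transform
$|a,b\rangle\mapsto|a,b\oplus\phi(a)\rangle$. The algorithm now sees the values
and knows their distribution, so the lower bound of Theorem 2 does not apply.

\begin{Theorem}
Let $N\ge64$ and $T\le N/30$, and let $\phi$ be uniformly distributed on
${\cal C}$. Every algorithm with $T$ evaluations misses the point of maximum
with probability at least
\[
\tfrac12\,8^{-s},\qquad\mbox{where } s=\lceil60(2T+1)^2/N\rceil .
\]
If also $T/\sqrt N\to\infty$, the least possible error is
$\exp(-\Theta(T^2/N))$.
\end{Theorem}

\begin{Proof}
Put $d=2T+1$. The assumptions give $s\le N/2$. Call the $s$ largest possible
values $v_1,\ldots,v_s$ {\it high}, and the others {\it low}.

Let $p_1,\ldots,p_s\ge0$ have sum at most $1$. Choose the values of $\phi$
independently, each equal to $v_i$ with probability $p_i$ and otherwise uniform
among the low values. Let $W(p)$ be the probability that the output point has a
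low value. For fixed $\phi$, this probability is a polynomial of degree at most
$d$ in the indicators of the events $\phi(a)=v$. Thus $W$ is a polynomial in $p$
of total degree at most $d$.

For $S\subseteq\{1,\ldots,s\}$, let $\Omega_S$ be the event that $\phi$ takes
each $v_i$ with $i\in S$ exactly once and takes no other high value. Let $w(S)$
be the probability of a low output for $\phi$ uniform on $\Omega_S$. Clearly
$w(\emptyset)=1$. Write $(N)_k=N(N-1)\cdots(N-k+1)$. The probability of
$\Omega_S$ is
\begin{equation}\label{prob}
(N)_{|S|}\,\Bigl(1-\sum_ip_i\Bigr)^{N-|S|}\prod_{i\in S}p_i .
\end{equation}
Functions that repeat a high value contribute only multiples of some $p_i^2$ to
$W$. Hence the coefficient of $p_1\cdots p_s$ in $W$ is
\[
\gamma=(N)_s\sum_S(-1)^{s-|S|}w(S).
\]

We estimate $\gamma$ by V.~A.~Markov's inequality \cite{Ri}. It implies that a
polynomial of degree at most $d$, bounded by $1$ on $[-1,1]$, has $s$-th
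derivative bounded there by $d^{2s}/(2s-1)!!$. Let ${\bf1}_S$ be the indicator
vector of $S$. The polynomial $W(t{\bf1}_S/s)$ is bounded by $1$ for
$0\le t\le1$, so its coefficient of $t^s$ has modulus at most $4^sd^{2s}/(2s)!$.
This coefficient is $s^{-s}W_s({\bf1}_S)$, where $W_s$ is the homogeneous part
of $W$ of degree $s$. By inclusion--exclusion,
$\gamma=\sum_S(-1)^{s-|S|}W_s({\bf1}_S)$. Therefore
\[
|\gamma|\le\frac{(8s)^sd^{2s}}{(2s)!}\le\Bigl(\frac{2e^2d^2}s\Bigr)^s .
\]
Since $(N)_s\ge(N/2)^s$, the choice of $s$ gives
\[
\Bigl|\sum_S(-1)^{|S|}w(S)\Bigr|\le\Bigl(\frac{4e^2d^2}{sN}\Bigr)^s\le\frac12 .
\]
It follows that $\sum_{S\ne\emptyset}w(S)\ge1/2$.

The uniform distribution on all functions corresponds to $p_i=1/N$. For it,
(\ref{prob}) is at least $2^{-s}(1-s/N)^N\ge8^{-s}$. The events $\Omega_S$ with
$S\ne\emptyset$ are disjoint and lie in ${\cal C}$, and on them a low output is
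an error. So the probability that $\phi\in{\cal C}$ and the algorithm errs is at
least $8^{-s}/2$. Conditioning on ${\cal C}$ can only increase it.

For the upper bound, four evaluations perform one comparison: compute the two
values, change the sign, and erase them. By Theorem 2 and Lemma 3(a), $T$
evaluations then give error at most $\exp(-(1/16-o(1))T^2/N)$ for every $\phi$.
\end{Proof}

\end{document}
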